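\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Hb}{H^2_{\bf ball}}

\begin{document}

\title[Composition operators on the noncommutative Hardy space]
{A one-step proof of the boundedness of composition operators on the noncommutative Hardy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu proved that every free holomorphic self-map $\varphi$ of the noncommutative ball $[B(\cH)^n]_1$ induces a bounded composition operator on the Hardy space $\Hb$, and that the classical norm estimates hold. We give a short, self-contained proof. With $\rho:=\|\varphi(0)\|$, the stronger inequality
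$$
\|f\circ\varphi\|_2^2+\rho\,|f(\varphi(0))|^2\leq \frac{1+\rho}{1-\rho}\,\|f\|_2^2
$$
follows for polynomials from a single induction on the degree, using only the theorem of Pythagoras and the Cauchy--Schwarz inequality. No automorphisms, pluriharmonic majorants, dilations, or positivity of kernels are needed. The same induction, with one sign changed, gives the sharp lower estimate for inner symbols.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] A Littlewood type inequality for row contractions
\item[2.] Boundedness and norm estimates on $\Hb$
\item[3.] Inner symbols and best constants
\end{enumerate}
\quad References
}

\section*{Introduction}

If $\varphi$ is an analytic self-map of the unit disc $\DD$, then $C_\varphi f:=f\circ\varphi$ is a bounded operator on $H^2(\DD)$, and $\|C_\varphi\|^2\leq (1+|\varphi(0)|)/(1-|\varphi(0)|)$ (\cite{L}, \cite{Ry}, \cite{Nor}). The textbook proof has two parts (see \cite[Chapter 1]{Sha}). Littlewood's recursion on the Taylor coefficients handles the case $\varphi(0)=0$, and a change of variables handles the automorphisms of $\DD$. In \cite{Po}, Popescu extended this theorem to functions of several noncommuting operators. Our purpose is to prove his theorem by making Littlewood's recursion work for every value of $\varphi(0)$, so that the second part disappears.

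We first fix the notation, which is that of \cite{Po-hol} and \cite{Po}. Let $\FF_n^+$ be the free semigroup with generators $g_1,\ldots,g_n$ and identity $g_0$. For a word $\alpha=g_{i_1}\cdots g_{i_k}$, put $|\alpha|:=k$ and $X_\alpha:=X_{i_1}\cdots X_{i_k}$, with $X_{g_0}:=I$. The norm of an $n$-tuple $X=(X_1,\ldots,X_n)$ of operators is its norm as a row operator, $\|X\|:=\|\sum_i X_iX_i^*\|^{1/2}$. Fix a separable infinite dimensional Hilbert space $\cH$ and set
$$
[B(\cH)^n]_1:=\{X\in B(\cH)^n:\ \|X\|<1\}.
$$
A point $\lambda$ of the open unit ball $\BB_n\subset\CC^n$ is identified with $(\lambda_1I,\ldots,\lambda_nI)$. For a power series $f=\sum_\alpha a_\alpha X_\alpha$ with complex coefficients, write
$$
f_{[k]}:=\sum_{|\alpha|=k}a_\alpha X_\alpha,\qquad
\|f\|_2^2:=\sum_{\alpha\in\FF_n^+}|a_\alpha|^2\in[0,\infty].
$$
The series is {\it free holomorphic} if $\limsup_k\|f_{[k]}\|_2^{1/k}\leq1$. It then defines the function $f(X):=\sum_k f_{[k]}(X)$ on $[B(\cH)^n]_1$. The Hilbert space of all $f$ with $\|f\|_2<\infty$ is denoted by $\Hb$. A {\it free holomorphic self-map} of the ball is an $n$-tuple $\varphi=(\varphi_1,\ldots,\varphi_n)$ of free holomorphic functions such that $\|\varphi(X)\|<1$ for all $X\in[B(\cH)^n]_1$.

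The main theorem of \cite{Po} (Theorem 2.3 there) states that, for each such $\varphi$, the operator $C_\varphi$ is bounded on $\Hb$ and
$$
\frac{1}{(1-\|\varphi(0)\|^2)^{1/2}}\leq
\sup_{\lambda\in\BB_n}\left(\frac{1-\|\lambda\|^2}{1-\|\varphi(\lambda)\|^2}\right)^{1/2}
\leq\|C_\varphi\|\leq\left(\frac{1+\|\varphi(0)\|}{1-\|\varphi(0)\|}\right)^{1/2}.
$$
The original proof follows the classical plan. The case $\varphi(0)=0$ is treated by the recursion (\cite[Theorem 1.2]{Po}). The passage to general $\varphi$ relies on the free holomorphic automorphisms of the ball, the noncommutative Poisson transform, least pluriharmonic majorants, a Herglotz--Riesz representation, and a free Harnack inequality.

For commuting variables, another route is known. Jury \cite{Ju} obtained the upper estimate without automorphisms, on $H^2(\DD)$ and, for Schur--Agler symbols, on the Drury--Arveson space. Kumari, Muthukumar, and Sarkar \cite{KMS} streamlined his method and sharpened the resulting bound on the disc. These proofs extract a rank-one kernel from the positive de Branges--Rovnyak kernel of $\varphi$, take a Schur product with the composed Szeg\H{o} kernel, and then remove a weight by estimating the multiplier $(1-\langle\varphi,\varphi(0)\rangle)^{-1}$. The argument below needs none of these steps, and it is the same for $n=1$ as for $n>1$.

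In Section 1, we prove an inequality for a row contraction whose adjoint has a joint eigenvector. This is the whole substance of the proof. The recursion is Littlewood's, in the free form used in \cite{Po}. What we add is the term $\rho|f(\varphi(0))|^2$, where $\rho=\|\varphi(0)\|$, in the induction hypothesis. Strengthening an energy estimate by a quadratic term so that it propagates is a familiar device (compare the storage functions of \cite{W}), but we have not seen it used for this problem.

In Section 2, we deduce Popescu's theorem by a passage to the limit, assuming no result from free function theory. The lower bound for $\|C_\varphi\|$ is obtained by the standard test on evaluation vectors, as in \cite{Po}.

Section 3 is not needed for the main theorem. It shows that the same induction gives the sharp two-sided estimates for inner symbols, due to Nordgren \cite{Nor} for $n=1$ and to Popescu \cite[Theorems 2.1 and 2.2]{Po} in general.

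\section{A Littlewood type inequality for row contractions}

This section concerns only polynomials in noncommuting indeterminates $X_1,\ldots,X_n$. Recall that an $n$-tuple $T$ of operators on a Hilbert space $\cK$ is a {\it row contraction} if $\|T\|\leq1$, that is, if $\|\sum_iT_ih_i\|^2\leq\sum_i\|h_i\|^2$ for all $h_1,\ldots,h_n\in\cK$.

\begin{theorem}\label{key}
Let $T$ be a row contraction on $\cK$, let $b\in\BB_n$, and let $\xi\in\cK$ be a unit vector with $T_i^*\xi=\overline{b}_i\xi$ for $i=1,\ldots,n$. Set $\rho:=\|b\|$ and $M:=\frac{1+\rho}{1-\rho}$. Then every polynomial $p$ satisfies
\begin{equation}\label{ineq}
\|p(T)\xi\|^2+\rho\,|p(b)|^2\leq M\|p\|_2^2.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on the degree, starting from the zero polynomial, for which \eqref{ineq} is trivial. Sorting the monomials of $p\neq0$ by their first letter gives
$$
p=a+\sum_{i=1}^nX_ip_i,\qquad \|p\|_2^2=|a|^2+\sum_{i=1}^n\|p_i\|_2^2,
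$$
where $a\in\CC$ and each $p_i$ is zero or has smaller degree than $p$. Write $b=\rho\zeta$ with $\zeta$ a unit vector in $\CC^n$, and put
$$
w:=\sum_{i=1}^nT_i\,p_i(T)\xi,\qquad z:=\sum_{i=1}^n\zeta_i\,p_i(b).
$$
Since $\|T\|\leq1$ and $\|\zeta\|=1$, we have
\begin{equation}\label{wz}
\|w\|^2\leq\sum_{i=1}^n\|p_i(T)\xi\|^2,\qquad |z|^2\leq\sum_{i=1}^n|p_i(b)|^2.
\end{equation}
The hypothesis on $\xi$ gives $\langle q(T)\xi,\xi\rangle=q(b)$ for every polynomial $q$. Hence $\langle w,\xi\rangle=\rho z$ and $p(b)=a+\rho z$. The vectors $p(T)\xi=a\xi+w$ and $w$ have the same component orthogonal to $\xi$, so
\begin{equation}\label{pyth}
\|p(T)\xi\|^2=\|w\|^2-\rho^2|z|^2+|a+\rho z|^2.
\end{equation}
Finally, $a+\rho z$ is a convex combination of $\frac{a}{1-\rho}$ and $z$, whence $|a+\rho z|^2\leq\frac{|a|^2}{1-\rho}+\rho|z|^2$. Using \eqref{pyth}, this last inequality, \eqref{wz}, and the induction hypothesis, in that order, we get
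\begin{align*}
\|p(T)\xi\|^2+\rho|p(b)|^2
&=\|w\|^2-\rho^2|z|^2+(1+\rho)|a+\rho z|^2\\
&\leq M|a|^2+\|w\|^2+\rho|z|^2\\
&\leq M|a|^2+\sum_{i=1}^n\left(\|p_i(T)\xi\|^2+\rho|p_i(b)|^2\right)\\
&\leq M|a|^2+M\sum_{i=1}^n\|p_i\|_2^2=M\|p\|_2^2.\qedhere
\end{align*}
\end{proof}

Here is how the coefficient of $|p(b)|^2$ is found when $\rho>0$. With a coefficient $t>0$ and a constant $M_t$, the induction step requires $(1+t)|a+\rho z|^2\leq M_t|a|^2+(t+\rho^2)|z|^2$ for all $a,z\in\CC$. The least admissible constant is $M_t=(1+\rho^2+t+\rho^2/t)/(1-\rho^2)$. It tends to infinity as $t\to0$, and it attains its minimum $M$ at $t=\rho$.

\section{Boundedness and norm estimates on $\Hb$}

In this section we apply Theorem \ref{key} to the values of $\varphi$ at multiples of the left creation operators. We begin with three standard facts (see \cite{Po-hol}) and include their proofs.

First, iterating the definition of $\|X\|$ gives $\sum_{|\alpha|=k}X_\alpha X_\alpha^*\leq\|X\|^{2k}I$, so that $\|f_{[k]}(X)\|\leq\|f_{[k]}\|_2\|X\|^k$. Thus the series $\sum_kf_{[k]}(X)$ of a free holomorphic function converges absolutely in norm when $\|X\|<1$. By the Cauchy--Schwarz inequality,
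\begin{equation}\label{eval}
\|f(X)\|\leq\frac{\|f\|_2}{(1-\|X\|^2)^{1/2}},\qquad f\in\Hb,\ X\in[B(\cH)^n]_1.
\end{equation}

Second, $\|f_{[k]}g_{[l]}\|_2=\|f_{[k]}\|_2\|g_{[l]}\|_2$. If $f$ and $g$ are free holomorphic and $0\leq r<1$, it follows that
$$
\sum_m r^m\|(fg)_{[m]}\|_2\leq\Big(\sum_kr^k\|f_{[k]}\|_2\Big)\Big(\sum_lr^l\|g_{[l]}\|_2\Big)<\infty.
$$
Hence $fg$ is free holomorphic, and $(fg)(X)=f(X)g(X)$ by absolute convergence. In particular, $p\circ\varphi$ is free holomorphic whenever $p$ is a polynomial.

Third, identify $\cH$ with the full Fock space, which has an orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$, and write $1:=e_{g_0}$. The left creation operators $S_ie_\alpha:=e_{g_i\alpha}$ are isometries with orthogonal ranges, and $S_i^*1=0$. So $rS=(rS_1,\ldots,rS_n)$ lies in $[B(\cH)^n]_1$ for $0\leq r<1$. If $g=\sum_\alpha c_\alpha X_\alpha$ is free holomorphic, then $g(rS)1=\sum_\alpha r^{|\alpha|}c_\alpha e_\alpha$, and
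\begin{equation}\label{fock}
g(rS)^*1=\overline{g(0)}\,1,\qquad \|g\|_2=\lim_{r\to1}\|g(rS)1\|.
\end{equation}
The second relation holds by monotone convergence, whether or not $\|g\|_2$ is finite.

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\varphi$ be a free holomorphic self-map of $[B(\cH)^n]_1$ and let $\rho:=\|\varphi(0)\|$. For every $f\in\Hb$, the function $f\circ\varphi$ belongs to $\Hb$, and
\begin{equation}\label{strong}
\|f\circ\varphi\|_2^2+\rho\,|f(\varphi(0))|^2\leq\frac{1+\rho}{1-\rho}\,\|f\|_2^2.
\end{equation}
The operator $C_\varphi$ is therefore bounded on $\Hb$, and
$$
\frac{1}{(1-\rho^2)^{1/2}}\leq
\sup_{\lambda\in\BB_n}\left(\frac{1-\|\lambda\|^2}{1-\|\varphi(\lambda)\|^2}\right)^{1/2}
\leq\|C_\varphi\|\leq\left(\frac{1+\rho}{1-\rho}\right)^{1/2}.
$$
\end{theorem}

\begin{proof}
Let $b:=\varphi(0)\in\BB_n$ and $0\leq r<1$. The tuple $T:=\varphi(rS)$ is a row contraction because $\varphi$ is a self-map of the ball, and $T_i^*1=\overline b_i1$ by \eqref{fock}. For a polynomial $p$ we have $p(T)=(p\circ\varphi)(rS)$, so Theorem \ref{key} gives
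$$
\|(p\circ\varphi)(rS)1\|^2+\rho|p(b)|^2\leq\frac{1+\rho}{1-\rho}\,\|p\|_2^2.
$$
Letting $r\to1$ and using \eqref{fock}, we obtain \eqref{strong} for polynomials.

Given $f\in\Hb$, take polynomials $q_m\to f$ in $\Hb$. By \eqref{strong} for $q_m-q_l$, the sequence $q_m\circ\varphi$ converges in $\Hb$ to some $g$. Applying \eqref{eval} at $X$ and at $\varphi(X)$, we find that
$$
g(X)=\lim_{m\to\infty}q_m(\varphi(X))=f(\varphi(X)),\qquad X\in[B(\cH)^n]_1.
$$
Thus $f\circ\varphi=g\in\Hb$. Since also $q_m(b)\to f(b)$, inequality \eqref{strong} passes to the limit. This proves the boundedness and the upper estimate.

For $\lambda\in\BB_n$, let $Z_\lambda:=\sum_\alpha\overline{\lambda_\alpha}X_\alpha$. Then $\|Z_\lambda\|_2^2=(1-\|\lambda\|^2)^{-1}$ and $f(\lambda)=\langle f,Z_\lambda\rangle$ for $f\in\Hb$. With $\mu:=\varphi(\lambda)\in\BB_n$, we have
$$
\|Z_\mu\|_2^2=Z_\mu(\mu)=\langle C_\varphi Z_\mu,Z_\lambda\rangle\leq\|C_\varphi\|\,\|Z_\mu\|_2\,\|Z_\lambda\|_2.
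$$
Hence $\|C_\varphi\|\geq\|Z_\mu\|_2/\|Z_\lambda\|_2$, which is the middle inequality. The first one is obtained by taking $\lambda=0$.
\end{proof}

For $\rho=0$, inequality \eqref{strong} is the noncommutative Littlewood subordination theorem \cite[Theorem 1.2]{Po}.

\section{Inner symbols and best constants}

In this section we show that the upper estimate of Theorem \ref{main} is an equality for inner symbols, and we find the best bound from below. A free holomorphic self-map $\varphi$ is {\it inner} if the strong limits $\widetilde\varphi_i:=\lim_{r\to1}\varphi_i(rS)$ exist and satisfy $\widetilde\varphi_i^{\,*}\widetilde\varphi_j=\delta_{ij}I$.

\begin{theorem}\label{inner}
Let $\varphi$ be an inner free holomorphic self-map of $[B(\cH)^n]_1$, and set $\rho:=\|\varphi(0)\|$ and $M:=\frac{1+\rho}{1-\rho}$. Then
$$
M^{-1}\|f\|_2^2+\rho|f(\varphi(0))|^2\leq\|C_\varphi f\|_2^2\leq M\|f\|_2^2-\rho|f(\varphi(0))|^2,\qquad f\in\Hb.
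$$
Moreover,
$$
\inf_{\|f\|_2=1}\|C_\varphi f\|_2=M^{-1/2}\quad\text{and}\quad\|C_\varphi\|=M^{1/2}.
$$
\end{theorem}

\begin{proof}
The right-hand inequality is \eqref{strong}. Put $T:=\widetilde\varphi$, $\xi:=1$, and $b:=\varphi(0)$. Strong convergence is preserved by products of uniformly bounded families, so \eqref{fock} gives $\|p\circ\varphi\|_2=\|p(T)\xi\|$ for every polynomial $p$. It also gives $T_i^*\xi=\overline b_i\xi$, by taking weak limits. By continuity, the left-hand inequality will follow from
$$
\|p(T)\xi\|^2-\rho|p(b)|^2\geq M^{-1}\|p\|_2^2.
$$
We prove this by induction on the degree, with the notation of the proof of Theorem \ref{key}. Since $T_i^*T_j=\delta_{ij}I$, the first relation in \eqref{wz} is now an equality. The Cauchy--Schwarz inequality applied to $a=(a+\rho z)-\rho z$ gives $|a|^2\leq(1+\rho)\left(|a+\rho z|^2+\rho|z|^2\right)$. Hence, by \eqref{pyth},
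\begin{align*}
\|p(T)\xi\|^2-\rho|p(b)|^2
&=\|w\|^2-\rho^2|z|^2+(1-\rho)|a+\rho z|^2\\
&\geq M^{-1}|a|^2+\|w\|^2-\rho|z|^2\\
&\geq M^{-1}|a|^2+\sum_{i=1}^n\left(\|p_i(T)\xi\|^2-\rho|p_i(b)|^2\right)\geq M^{-1}\|p\|_2^2.
\end{align*}

It remains to show that the constants are sharp. Write again $b=\rho\zeta$ with $\|\zeta\|=1$, and let $L:=\sum_i\overline\zeta_iX_i$. The powers $L^k$, $k\geq0$, are orthonormal in $\Hb$. The operator $V:=L(T)$ is an isometry with $V^*\xi=\rho\xi$, so $\langle V^j\xi,V^k\xi\rangle=\rho^{|j-k|}$. For $\epsilon=\pm1$, the unit vectors $f_N:=N^{-1/2}\sum_{k=0}^{N-1}\epsilon^kL^k$ therefore satisfy
$$
\|C_\varphi f_N\|_2^2=1+2\sum_{k=1}^{N-1}\Big(1-\frac kN\Big)(\epsilon\rho)^k\longrightarrow\frac{1+\epsilon\rho}{1-\epsilon\rho}=M^{\epsilon}
$$
as $N\to\infty$. This gives both equalities.
\end{proof}

Theorem \ref{inner} contains \cite[Theorem 2.2]{Po}. Every free holomorphic automorphism of $[B(\cH)^n]_1$ is inner (\cite{Po-aut}), so it also contains \cite[Theorem 2.1]{Po}, the estimate on which the original proof of the main theorem was built.

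\begin{thebibliography}{99}

\bibitem{Ju} M.~T.~Jury, Reproducing kernels, de Branges--Rovnyak spaces, and norms of weighted composition operators, {\it Proc. Amer. Math. Soc.} {\bf 135} (2007), 3669--3675; arXiv:0707.3426.

\bibitem{KMS} P.~Kumari, P.~Muthukumar, and J.~Sarkar, New norm estimate for composition operators, preprint (2025), arXiv:2509.14655.

\bibitem{L} J.~E.~Littlewood, On inequalities in the theory of functions, {\it Proc. London Math. Soc.} (2) {\bf 23} (1925), 481--519.

\bibitem{Nor} E.~A.~Nordgren, Composition operators, {\it Canad. J. Math.} {\bf 20} (1968), 442--449.

\bibitem{Po-hol} G.~Popescu, Free holomorphic functions on the unit ball of $B(\cH)^n$, {\it J. Funct. Anal.} {\bf 241} (2006), 268--333.

\bibitem{Po-aut} G.~Popescu, Free holomorphic automorphisms of the unit ball of $B(\cH)^n$, {\it J. Reine Angew. Math.} {\bf 638} (2010), 119--168.

\bibitem{Po} G.~Popescu, Composition operators on noncommutative Hardy spaces, {\it J. Funct. Anal.} {\bf 260} (2011), 906--958. Theorem numbers refer to arXiv:1006.0162.

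\bibitem{Ry} J.~V.~Ryff, Subordinate $H^p$ functions, {\it Duke Math. J.} {\bf 33} (1966), 347--354.

\bibitem{Sha} J.~H.~Shapiro, {\it Composition operators and classical function theory}, Springer-Verlag, New York, 1993.

\bibitem{W} J.~C.~Willems, Dissipative dynamical systems. Part I: General theory, {\it Arch. Rational Mech. Anal.} {\bf 45} (1972), 321--351.

\end{thebibliography}

\end{document}
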